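\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\im}{\operatorname{im}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The Logic of Commuting Partitions:\\Undecidability of Validity in Finite Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lattice of pairwise commuting partitions is called linear. The identities valid in all linear lattices have complete proof systems. This paper shows that the identities valid in all finite linear lattices have none: they are undecidable, and not even recursively enumerable, already in a fixed number of variables. The same holds for every class lying between the finite linear and the finite modular lattices, and in particular for the finite Arguesian lattices. The proof translates a word problem for finite $2$-groups into equations over finite chain rings, and those equations into lattice identities.
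\end{abstract}

\tableofcontents

\section{Introduction to the logic of commuting partitions}

\subsection{The idea of finite validity}

In the logic of subsets, a formula that fails anywhere fails in a finite model, and truth tables decide whether it does. Ellerman (2010) developed the dual logic in which the variables denote partitions, and asked whether it too is decidable and determined by its finite models. He named as its nearest predecessor the logic of \textit{commuting} partitions of Haiman (1985) and of Finberg, Mainetti, and Rota (1996). Our subject is finite validity in that logic.

We identify a partition with its equivalence relation and order these relations by inclusion.\footnote{This is opposite to Ellerman's order. In his language, $p\leq q$ says that $q^{d}\Rightarrow p^{d}$ evaluates to the discrete partition, where $d$ interchanges join and meet.} Two partitions \textit{commute} if $E\circ E'=E'\circ E$, in which case this product is their join. A lattice is \textit{linear} if it is isomorphic to a lattice of pairwise commuting partitions on some set. Lattices of subspaces, of submodules, and of normal subgroups are all linear. J\'{o}nsson (1953) showed that linear lattices are \textit{Arguesian}, i.e., satisfy a lattice form of Desargues' theorem, so we have:

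\begin{center}
linear $\subseteq$ Arguesian $\subseteq$ modular.
\end{center}

\noindent A \textit{finite linear lattice} is a linear lattice with finitely many elements. The set being partitioned may be infinite.

\begin{theorem}[Undecidability theorem]\label{main}
There is a number $\nu$ with the following property. If $\mathcal{K}$ is any class of finite modular lattices containing all finite linear lattices, then the set of identities in $\nu$ variables valid in $\mathcal{K}$ is not recursively enumerable. In particular, it is undecidable.
\end{theorem}

Undecidability for the largest such class, that of all finite modular lattices, is due to Herrmann (2024). To our knowledge the linear and Arguesian cases are new.

The first part of the paper shows that lattice terms can force a coordinate ring in a finite modular lattice to behave like a truncated ring of skew power series. The second part shows that equations in such rings can express a word problem for finite $2$-groups.

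\subsection{Frames and coordinate rings}

Throughout this part we work in a \textit{finite modular} lattice. Rings and their homomorphisms are unital. We often use the fact that comparable complements of the same element are equal.

A \textit{frame} $\Phi$ consists of ten elements $a_{1},\ldots,a_{4}$ and $c_{ij}=c_{ji}$ such that, for $o=a_{1}\wedge a_{2}$ and distinct $i,j,k$,
\begin{gather*}
a_{i}\wedge\bigvee_{l\neq i}a_{l}=o=a_{i}\wedge c_{ij},\qquad a_{i}\vee c_{ij}=a_{i}\vee a_{j},\\
c_{ik}=(c_{ij}\vee c_{jk})\wedge(a_{i}\vee a_{k}).
\end{gather*}
We call the interval $[o,a_{1}]$ its \textit{axis}. We use five standard facts. The first three are from von Neumann (1960, Part II); see Artmann (1968) for lattices without complements. For the last two see Huhn (1972) and Freese (1979, 1980).

\begin{enumerate}
\item[(F1)] Elements $a_{1},\ldots,a_{4}$ independent over $o$, together with common complements $c_{1j}$ of $a_{1}$ and $a_{j}$ in $[o,a_{1}\vee a_{j}]$, extend to a frame.

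\item[(F2)] Write $a_{T}=\bigvee_{i\in T}a_{i}$. For $i\in T$, $l\notin T$, and $T'=(T-\{i\})\cup\{l\}$, the map $\pi_{il}(x)=(x\vee c_{il})\wedge a_{T'}$ is an isomorphism $[o,a_{T}]\rightarrow[o,a_{T'}]$. It is compatible with shrinking $T$ and fixes everything below $a_{T-\{i\}}$. On an interval $[o,a_{i}]$ or $[o,a_{i}\vee a_{j}]$, a composite of such maps depends only on where it takes the indices. Thus each $b=b_{1}$ in the axis has well-defined \textit{copies} $b_{i}\leq a_{i}$.

\item[(F3)] The complements of $a_{2}$ in $[o,a_{1}\vee a_{2}]$ form a ring $R(\Phi)$ with zero $a_{1}$ and unit $c_{12}$. The sum $r+s$ is a fixed lattice term in $r$, $s$, and the frame, and
\[
rs=(\pi_{23}r\vee\pi_{13}s)\wedge(a_{1}\vee a_{2}).
\]

\item[(F4)] For $b\leq d$ in the axis, put $B=\bigvee b_{i}$ and $D=\bigvee d_{i}$. The map $x\mapsto\overline{x}=(x\wedge D)\vee B$ takes $\Phi$ to a frame, the \textit{section} $\Phi[b,d]$. We identify its axis with $[b,d]$ by $x\mapsto x\vee B$. The copies of $x\vee B$ are the $x_{i}\vee B$, so a section of a section is a section.

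\item[(F5)] There are ten lattice terms in ten variables whose values always form a frame, and which return their arguments when these already form a frame.
\end{enumerate}

\begin{example}
In the lattice of left submodules of $R^{4}$, the \textit{standard frame} has $a_{i}=Re_{i}$ and $c_{ij}=R(e_{i}-e_{j})$. Its ring is identified with $R$ by $r\mapsto R(e_{1}-re_{2})$.
\end{example}

The ring acts on the axis. For $r\in R(\Phi)$ and $b\in[o,a_{1}]$, define $b^{r}$ by
\[
(b^{r})_{2}=(b\vee r)\wedge a_{2},
\]
and put $\ker r=r\wedge a_{1}$ and $\im r=a_{1}^{r}$.

\begin{lemma}\label{action}
\begin{enumerate}
\item[(i)] $b\vee r=(b^{r})_{2}\vee r$, and $b^{r}\leq d$ iff $b\leq r\vee d_{2}$.
\item[(ii)] The map $b\mapsto b^{r}$ preserves joins and restricts to an isomorphism $[\ker r,a_{1}]\rightarrow[o,\im r]$. In particular, $r=0$ iff $\im r=o$.
\item[(iii)] $b^{rs}=(b^{r})^{s}$.
\end{enumerate}
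\end{lemma}

\noindent Proof: Meeting with $a_{2}$ is an isomorphism $[r,a_{1}\vee a_{2}]\rightarrow[o,a_{2}]$ whose inverse is joining with $r$. This gives (i), and with the transposition $[r\wedge a_{1},a_{1}]\cong[r,r\vee a_{1}]$ it gives (ii). For (iii), put $P=\pi_{23}r\leq a_{1}\vee a_{3}$ and $Q=\pi_{13}s\leq a_{2}\vee a_{3}$. By modularity and (F2),
\begin{align*}
(b\vee rs)\wedge a_{2}&=(b\vee P\vee Q)\wedge a_{2}=\big(((b\vee P)\wedge a_{3})\vee Q\big)\wedge a_{2}\\
&=((b^{r})_{3}\vee Q)\wedge a_{2}=((b^{r})^{s})_{2}.\ \blacksquare
\end{align*}

\subsection{Restricting ring elements to a section}

The following test will be used three times. For $b\leq d$ in the axis and $g\geq o$:
\begin{equation}\label{test}
\text{if }g\vee d_{2}=d\vee d_{2}\text{ and }(b\vee g)\wedge a_{2}\leq b_{2}\text{, then }g\vee B\in R(\Phi[b,d]).
\end{equation}
Indeed, the join condition is immediate, and
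\[
(g\vee B)\wedge(d_{2}\vee B)=B\vee((g\vee b\vee b_{2})\wedge d_{2})=B.
\]

Say that $r$ \textit{preserves} $b$ if $b^{r}\leq b$. The next lemma is a form of Freese's method of reducing frames.

\begin{lemma}[Restriction lemma]\label{restrict}
The elements preserving both $b$ and $d$ form a subring of $R(\Phi)$, on which $r\mapsto\overline{r}$ is a homomorphism to $R(\Phi[b,d])$. The element $\overline{r}$ acts on $[b,d]$ by $x\mapsto x^{r}\vee b$. Hence $\overline{r}=0$ iff $d^{r}\leq b$.
\end{lemma}

\noindent Proof: First let $b=o$. If $r$ preserves $d$, then $\overline{r}=r\wedge(d\vee d_{2})$ satisfies $\overline{r}\vee d_{2}=d\vee d_{2}$ by Lemma \ref{action}(i), so it is in the ring of the section. Let $s$ also preserve $d$, and let $\ast$ be sum or product. Lattice terms are monotone, so $\overline{r}\ast\overline{s}\leq r\ast s$. Hence $d\leq(r\ast s)\vee d_{2}$, which says that $r\ast s$ preserves $d$. The comparable complements $\overline{r}\ast\overline{s}$ and $\overline{r\ast s}$ are equal. Zero and unit are preserved, and negatives are repeated sums in a finite ring. This also proves the subring assertion, for every element of the axis.

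Next let $d=a_{1}$. If $r$ and $s$ preserve $b$, then $\overline{r}$ and $\overline{s}$ are in the ring of the section by (\ref{test}). Monotonicity gives $\overline{r}\ast\overline{s}\geq\overline{r\ast s}$, and so again equality.

The action in these two cases is given by
\[
(x\vee\overline{r})\wedge d_{2}=(x^{r})_{2}\quad\text{and}\quad(x\vee r\vee B)\wedge(a_{2}\vee B)=(x^{r})_{2}\vee B.
\]
The general case is the composite of the two. $\blacksquare$

\subsection{Two characteristics force distributivity}

For a prime $p$, a frame has \textit{characteristic} $p$ if $p\cdot1=0$ in its ring. By the restriction lemma, the integers preserve every element of the axis. Thus characteristic $p$ is inherited by sections, and for any $\Phi$ the section $\Phi[o,\ker(p\cdot1)]$ has characteristic $p$.

\begin{proposition}[Two-characteristics principle]\label{two}
If a frame of characteristic $2$ and a frame of characteristic $3$ have isomorphic axes, then those axes are distributive.
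\end{proposition}

\noindent Proof: A non-distributive modular lattice contains a diamond, say with bottom $b$, top $d$, and middle elements $x,y,z$. The number of complements of $y$ in $[b,d]$ is at least $2$. It suffices to show that in the axis of a frame of characteristic $p$ this number is a power of $p$.

Passing to a section, assume $b=o$. The elements $x,x_{2},x_{3},y$ are independent. By (F1) they extend to a frame in which $c_{12},c_{13}$ are taken from $\Phi[o,x]$ and $c_{14}=z$. The map $\pi_{24}$ of this frame takes the complements of $x_{2}$ in $[o,x\vee x_{2}]$ bijectively to the complements of $y$ in $[o,d]$. The former are the elements of $R(\Phi[o,x])$, a finite vector space over $\F_{p}$. $\blacksquare$

\subsection{Distributive frames}

Call a frame \textit{distributive} if its axis is. Fix such a frame, let $J$ be the set of join-irreducible elements of its axis, and write $j_{\ast}$ for the lower cover of $j\in J$. For $j,k\in J$, the interval
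\[
I(j,k)=[\,j_{\ast}\vee(k_{\ast})_{2},\ j\vee k_{2}\,]
\]
has length two, and joining its bottom with $j$ or with $k_{2}$ gives two atoms. We write $j\approx k$ if it has a third atom.

\begin{lemma}[Shift lemma]\label{shift}
The relation $\approx$ is an equivalence relation whose classes are chains. On each class $j(0)>\cdots>j(n-1)$, each $r\in R(\Phi)$ acts as a shift: for some $e\geq0$ we have $j(i)^{r}=j(i+e)$, where $j(i)=o$ for $i\geq n$. Consequently every $r$ preserves every element of the axis, and $\im r\leq\im s$ implies $\ker s\leq\ker r$.
\end{lemma}

\noindent Proof: Suppose $j\nleq\ker r$. By distributivity, $j\vee\ker r$ is join-irreducible in $[\ker r,a_{1}]$ with lower cover $j_{\ast}\vee\ker r$. Hence $k=j^{r}$ is in $J$ and $k_{\ast}=(j_{\ast})^{r}$. Write $I(j,k)=[y,z]$. By Lemma \ref{action}(i), $z\vee r=j\vee r=k_{2}\vee r$ covers $y\vee r=(k_{\ast})_{2}\vee r$. So $y\vee(z\wedge r)$ is an atom of $I(j,k)$. It differs from the two given atoms, because its join with $r$ is $y\vee r$. Thus $j\approx j^{r}$, and $r=1$ gives reflexivity.

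By (F2), any ordered pair of distinct indices may replace $1,2$ in the definition of $\approx$. This gives symmetry. For transitivity, let $j\approx k\approx l$. The interval from $j_{\ast}\vee(k_{\ast})_{2}\vee(l_{\ast})_{3}$ to $j\vee k_{2}\vee l_{3}$ has three independent atoms $p,p',p''$, with third atoms $x\leq p\vee p'$ and $x'\leq p'\vee p''$. Then $(x\vee x')\wedge(p\vee p'')$ is a third atom below $p\vee p''$.

If $j$ and $k$ are incomparable, then $[j_{\ast}\vee k_{\ast},j\vee k]$ has length two. Joining with $c_{12}$ maps $I(j,k)$ onto $[j_{\ast}\vee k_{\ast}\vee c_{12},\,j\vee k\vee c_{12}]$. This interval also has length two, so the map is an isomorphism. But it lies in $[c_{12},a_{1}\vee a_{2}]\cong[o,a_{1}]$, which is distributive. Hence $j\not\approx k$, and the classes are chains.

By Lemma \ref{action}(ii), $r$ induces an order isomorphism from $\{j\in J:j\nleq\ker r\}$ onto $\{k\in J:k\leq\im r\}$. In each class it therefore maps a top segment onto a bottom segment of the same size, so it is a shift. The remaining assertions follow since every element is a join of members of $J$. $\blacksquare$

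\medskip
Thus the \textit{whole} ring of a distributive frame restricts to every section.\footnote{For modules with a distributive lattice of submodules, invariance results of this kind go back to Stephenson (1974).} It is also possible to divide, at the price of passing to a section.

\begin{lemma}[Division lemma]\label{divide}
Let $f,x\in R(\Phi)$ with $\im f\leq\im x$. Then $\overline{f}=h\overline{x}$ for some $h$ in the ring of $\Phi[\ker x,a_{1}]$.
\end{lemma}

\noindent Proof: Put $b=\ker x$, $Q=\pi_{13}x$, and $P=(f\vee Q)\wedge(a_{1}\vee a_{3})$. We have $Q\vee a_{3}=a_{3}\vee(\im x)_{2}$, while $f\vee(\im f)_{2}=a_{1}\vee(\im f)_{2}$. By modularity,
\begin{align*}
P\vee a_{3}&=(f\vee Q\vee a_{3})\wedge(a_{1}\vee a_{3})=a_{1}\vee a_{3},\\
P\vee Q&=(f\vee Q)\wedge(a_{1}\vee a_{3}\vee Q)\geq f.
\end{align*}
The shift lemma gives $b\leq\ker f\leq f$. Since $f\wedge(a_{2}\vee a_{3})=o$,
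\[
(b\vee P)\wedge a_{3}\leq(f\vee Q)\wedge a_{3}=Q\wedge a_{3}=b_{3}.
\]
So $h=\pi_{32}P\vee B$ is in the ring of the section by (\ref{test}). Monotonicity of the product term gives $h\overline{x}\geq(P\vee Q)\wedge(a_{1}\vee a_{2})\geq f$. Hence $h\overline{x}\geq\overline{f}$, and these complements are equal. $\blacksquare$

\subsection{Towers of valued rings}

A \textit{tower} is a sequence of homomorphisms $R_{n}\rightarrow\cdots\rightarrow R_{1}$, not necessarily onto, between nonzero finite $\F_{2}$-algebras. Each nonzero $r\in R_{m}$ has a \textit{value} $v(r)\in\{0,\ldots,m-1\}$, we set $v(0)=\infty$, and we require:

\begin{enumerate}
\item[(T1)] in $R_{m}$, $v(rs)=v(r)+v(s)$ if this sum is less than $m$, and otherwise $rs=0$;
\item[(T2)] the map $R_{m}\rightarrow R_{l}$ kills the elements of value at least $l$ and preserves all other values;
\item[(T3)] if $f,x\in R_{m}$, $x\neq0$, and $v(f)\geq v(x)=e$, then $f=hx$ holds in $R_{m-e}$ for some $h\in R_{m-e}$.
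\end{enumerate}

\noindent We call $m$ the \textit{level} of $R_{m}$, and use the same letter for an element and its images at lower levels. By (T2), the elements of value at least $l$ form an ideal. By (T1) and (T3), the units are the elements of value $0$. So each $R_{m}$ is local, and its residue ring is a field by Wedderburn's theorem.

\begin{example}\label{chain}
A \textit{finite chain ring} is a finite ring $R$ whose one-sided ideals are all powers of its radical $\mathfrak{m}$. In characteristic $2$, the rings $R/\mathfrak{m}^{m}$ form a tower.
\end{example}

\begin{proposition}\label{tower}
Let $\Phi$ be a distributive frame of characteristic $2$, and let $0\neq g\in R(\Phi)$. There are a tower and a homomorphism $R(\Phi)\rightarrow R_{n}$ that does not kill $g$.
\end{proposition}

\noindent Proof: Choose $j\in J$ with $j\nleq\ker g$ and restrict to $\Phi[o,j]$. We may thus assume that $a_{1}$ is join-irreducible, with class $a_{1}=j(0)>\cdots>j(n-1)$. By distributivity there is a largest element $u(m)$ of the axis that is not above $j(m-1)$. Put $R_{m}=R(\Phi[u(m),a_{1}])$. Since $u(m)\leq u(m-1)$, restriction gives homomorphisms $R(\Phi)\rightarrow R_{n}\rightarrow\cdots\rightarrow R_{1}$.

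The join-irreducibles of $[u(m),a_{1}]$ are the elements $k\vee u(m)$ with $k\in J$ and $k\nleq u(m)$. The relation $\approx$ is unchanged on them: joining with the bottom of the section maps the old defining interval onto the new one, and both have length two. So the class of the top consists of the $j(i)\vee u(m)$ with $i<m$.

For $0\neq r\in R_{m}$, let $v(r)$ be the amount by which $r$ shifts this class. Then (T1) follows from Lemma \ref{action} and (T2) from the restriction lemma. If $v(x)=e$ in $R_{m}$, then $\ker x$ is not above $j(m-1-e)$, so $\ker x\leq u(m-e)$. The division lemma, followed by restriction, therefore gives (T3). Finally $\im g=j(e)\nleq u(n)$ for some $e<n$, so $g$ survives in $R_{n}$. $\blacksquare$

\subsection{Transforming lattice elements into ring elements}

The variables of an identity range over the whole lattice, so we need terms that turn them into ring elements.

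\begin{lemma}[Order-three lemma]\label{three}
There are lattice terms which, from any frame $\Phi$ and any element $f$, produce a section of $\Phi$ and an element of its ring. If $\Phi$ is the standard frame of $R^{4}$ and $f=R(e_{1}-\zeta e_{2})$ with $\zeta^{3}=1$, they return $\Phi$ and $f$.
\end{lemma}

\noindent Proof: Replace $f$ by $(f\vee o)\wedge(a_{1}\vee a_{2})$. The map $\sigma=\pi_{42}\pi_{23}\pi_{31}\pi_{14}$ is an automorphism of $[o,a_{1}\vee a_{2}\vee a_{3}]$ moving the indices by $1\mapsto2\mapsto3\mapsto1$. By (F2), $\sigma^{3}f=f$. Put $g=f\wedge(\sigma f\vee\sigma^{2}f)$. Modularity gives
\begin{equation}\label{cyclic}
\sigma g\vee\sigma^{2}g=(f\vee\sigma f)\wedge(\sigma f\vee\sigma^{2}f)\wedge(\sigma^{2}f\vee f)\geq g.
\end{equation}
Define $d,e,k,l$ in the axis by
\[
d=(g\vee a_{2})\wedge a_{1},\quad e_{2}=(g\vee a_{1})\wedge a_{2},\quad k=g\wedge a_{1},\quad l_{2}=g\wedge a_{2}.
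\]
Then $g\leq d\vee e_{2}$, so $\sigma g\leq d_{2}\vee e_{3}$ and $\sigma^{2}g\leq d_{3}\vee e$. By (\ref{cyclic}), $g\leq e\vee d_{2}$, which implies $d\leq e$ and $e\leq d$. Hence $g\leq d\vee d_{2}$, and $g\vee d_{2}=(g\vee a_{2})\wedge(d\vee d_{2})=d\vee d_{2}$.

Put $b=k\vee l\leq d$. By (\ref{cyclic}) again,
\[
l_{2}\leq(\sigma g\vee\sigma^{2}g)\wedge(a_{2}\vee a_{3})=\sigma g\vee k_{3}.
\]
Applying $\sigma^{-1}$ gives $l\leq g\vee k_{2}$, and so $b\leq g\vee b_{2}$. Therefore $(b\vee g)\wedge a_{2}\leq l_{2}\vee b_{2}=b_{2}$. By (\ref{test}), $g\vee B\in R(\Phi[b,d])$.

In the standard frame $\sigma$ permutes the coordinates. When $\zeta^{3}=1$,
\[
(e_{1}-\zeta e_{2})+\zeta(e_{2}-\zeta e_{3})+\zeta^{2}(e_{3}-\zeta e_{1})=0.
\]
So $g=f$ and $d=a_{1}$, and $b=o$ because $\zeta$ is a unit. $\blacksquare$

\section{Undecidability for finite lattices of commuting partitions}

\subsection{A word problem for finite $2$-groups}

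An element of a group $\Gamma$ \textit{survives} if some homomorphism from $\Gamma$ to a finite $2$-group does not kill it. The following is a version of the theorem of Kharlampovich (1983) on finite nilpotent groups. We include a derivation of the exact form needed.

\begin{lemma}\label{group}
There is a finitely presented group $\Gamma$ for which the set $S$ of words representing surviving elements is recursively enumerable but not recursive.
\end{lemma}

\noindent Proof: Take a deterministic Turing machine with halting states $q_{+}$ and $q_{-}$ such that the two sets of inputs leading to these states are recursively inseparable. Describe it by the usual rewriting rules $\lambda\rightarrow\lambda'$ on configuration words with end markers. A rule applied in either direction takes a configuration to a configuration. At most one forward step applies to a configuration, and none to a halted one.

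Let $\Lambda$ be the $\F_{2}$-algebra generated by the letters and a further letter $c$, with the relations that $c$ commutes with all letters, that $\lambda=c\lambda'$ for each rule, and that $q_{+}=0$. Let $\mu$ be an initial configuration. If it leads to $q_{+}$, then $\mu=0$ in $\Lambda$.

Suppose it leads in $T$ steps to a configuration $\mu'$ with state $q_{-}$. Consider the words obtainable from $\mu$ by the relations other than $q_{+}=0$. By induction, each is a shuffle of some $c^{i}$ with a configuration that reaches $\mu'$ in exactly $T-i$ steps. So there are finitely many, and none contains $q_{+}$. Sending to zero every word that is not a factor of one of them gives a finite quotient $\Lambda'$ of $\Lambda$, with the classes of these factors as a basis. In $\Lambda'$ we have $\mu\neq0$, and the letters generate a nilpotent ideal $\mathfrak{n}$.

The Steinberg group $\mathrm{St}_{4}$ of a finitely presented ring is finitely presented (Krsti\'{c} and McCool 1999). Let $\Gamma$ be the kernel of the map $\mathrm{St}_{4}(\Lambda)\rightarrow\mathrm{SL}_{4}(\F_{2})$ obtained by sending the letters to $0$. It has finite index, so it is finitely presented. The Steinberg commutator relations and Reidemeister--Schreier rewriting compute a word in the generators of $\Gamma$ for the elementary element $x_{12}(\mu)$.

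If $\mu$ leads to $q_{+}$, this element is trivial. If $\mu$ leads to $q_{-}$, it survives in the $2$-group $1+M_{4}(\mathfrak{n})$. So $S$ is not recursive. It is enumerated by listing the homomorphisms to finite $2$-groups. $\blacksquare$

\subsection{Transforming words into ring equations}

Fix a finite presentation of $\Gamma$ on an alphabet $I$ that includes letters for inverses, so that all words and relators may be taken positive. Take $2+4|I|$ non-commuting unknowns: $\omega$, $\zeta$, and $\zeta_{i1},\ldots,\zeta_{i4}$ for $i\in I$. Writing $[a,b]=ab-ba$, define polynomials over $\F_{2}$ by
\[
t=[\omega,\zeta],\quad x_{i}=1+[\omega,\zeta_{i1}]+[\omega,\zeta_{i2}]t,\quad y_{i}=1+[\omega,\zeta_{i3}]+[\omega,\zeta_{i4}]t.
\]
For words $u$ define $t_{u}$ by $t_{\emptyset}=t$ and $t_{iu}=x_{i}t_{u}y_{i}$.

Given a word $w$, let $W$ consist of the empty word, the letters, and all suffixes of $w$ and of the relators. The system $\Sigma_{w}$ has the following equations.

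\begin{center}
\begin{tabular}{|l|l|}\hline
Equations & Intended meaning\\\hline\hline
$\omega^{2}+\omega+1=0$, \ $t\omega=\omega^{2}t$ & $t$ is not an even power\\\hline
$x_{i}y_{i}=1$ for $i\in I$ & each letter acts by conjugation\\\hline
$t_{u}t_{u'}=t_{u'}t_{u}$ for $u,u'\in W$ & the $t_{u}$ are series in a root of $t$\\\hline
$t_{u}=t$ for each relator $u$ & the relators act trivially\\\hline
\end{tabular}

\smallskip
The system $\Sigma_{w}$
\end{center}

\noindent Put $\delta=t_{w}-t$, $q=|W|+4|I|$, and $C=10(4q+8)$. A solution of $\Sigma_{w}$ \textit{detects} $w$ if $\delta^{C}\neq0$. The exponent will supply enough levels in a tower to pay for all our divisions.

\subsection{Correctness theorem for the ring equations}

\subsubsection{Quotients and parity}

Suppose $f,x\in R_{m}$ commute, $v(f)\geq v(x)=e$, and $2e<m$. Choose $h$ as in (T3). At any level $l$ with $e<l\leq m-e$, an element $z$ commuting with $f$ and $x$ satisfies $(zh-hz)x=0$. So (T1) and (T2) give:
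\begin{equation}\label{commute}
\text{if }z\in R_{l}\text{ commutes with }f\text{ and }x\text{, it commutes with }h\text{ in }R_{l-e}.
\end{equation}
In particular, a commutative subring containing $f$ and $x$ can be enlarged to a commutative subring containing the \textit{quotient} $h$, after descending $2e$ levels.

For the next two lemmas, fix a tower, a number $N$, and $\omega,t\in R_{n}$ with
\[
\omega^{2}+\omega+1=0,\qquad t\omega=\omega^{2}t,\qquad0<v(t)<N.
\]

\begin{lemma}[Parity lemma]
If $m\geq3N$ and $t=\eta\pi^{a}$ in $R_{m}$ with $\eta$ a unit, then $a$ is odd.
\end{lemma}

\noindent Proof: Work at level $m-v(\pi)$, where $t$ and $\pi$ are still nonzero. By (T3), $\pi\omega=h\pi$ for some $h$. Then $(h^{2}+h+1)\pi=\pi(\omega^{2}+\omega+1)=0$, so $h^{2}+h+1$ is a non-unit. Hence $h$ has the same residue as $\omega$ or $\omega^{2}$. In either case $\pi^{2}\omega\equiv\omega\pi^{2}$ modulo elements of value greater than $2v(\pi)$.

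Units commute with $\omega$ modulo non-units. If $a$ were even, $t\omega-\omega t$ would therefore have greater value than $t$. But $t\omega-\omega t=(\omega^{2}+\omega)t=t$. $\blacksquare$

\subsubsection{Expanding commuting elements in series}

Recall that a finite commutative local $\F_{2}$-algebra has a unique \textit{coefficient field} $K$ mapping onto its residue field. It consists of $0$ and the units of odd order. The \textit{principal units}, those with residue $1$, form a $2$-group, so they have roots of every odd order.

The following is the Newton--Puiseux procedure, with a bound on the number of levels that it uses.

\begin{lemma}[Expansion lemma]
Put $L=(4q+8)N$. Let $m\geq L+3N$, and let $Y\subseteq R_{m}$ be a set of at most $q$ pairwise commuting elements containing $t$. Then $R_{m-L}$ contains a subfield $K$ and a non-unit $\pi$ commuting with $K$ such that:
\begin{enumerate}
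\item[(i)] $t=c\pi^{a}$ with $c\in K$ and $a$ odd;
\item[(ii)] in $R_{N}$, the set $Y$ is contained in $K[\pi]$;
\item[(iii)] if $L<l\leq m-L$ and $z\in R_{l}$ commutes with $Y$, then $z$ commutes with $K$ and $\pi$ in $R_{l-L}$.
\end{enumerate}
\end{lemma}

\noindent Proof: We descend the tower while enlarging a commutative subring, initially the one generated by $Y$, by adjoining quotients. This subring is local, being a subring of a finite local ring. Let $K$ denote its current coefficient field, which contains all the earlier ones. In the subring we maintain an element $\pi$ satisfying (i) and an element $y'$ for each $y\in Y$, along with an integer $e$, such that
\begin{equation}\label{invariant}
y\in K[\pi]+K\pi^{e}y'.
\end{equation}
Initially $\pi=t$, $e=0$, and $y'=y$.

As long as $ev(\pi)<N$, subtract a constant in $K$ from each $y'$ to make it a non-unit, which preserves (\ref{invariant}). Then take one of the following steps.

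\begin{enumerate}
\item If $v(y')\geq v(\pi)$ for all $y$, replace each $y'$ in turn by its quotient by $\pi$, and increase $e$ by one.

\item Otherwise $0<v(y')<v(\pi)$ for some $y$. Run Euclid's algorithm on the pair $\pi,y'$: replace a member of greatest value by its quotient by the other, until one member is a unit. Each division lowers the sum of the two values by the value of the divisor, so the divisors have total value less than $2v(\pi)$.

If $\rho$ is the remaining non-unit, then $\pi=\eta\rho^{b}$ with $\eta$ a unit and $b\geq2$. Since $t$ is a unit times $\rho^{ab}$, the parity lemma shows that $b$ is odd. Multiplying $\rho$ by the $b$-th root of a principal unit, we arrange that $\eta\in K$. Replace $\pi$ by $\rho$ and $e$ by $be$, keeping all the $y'$ as they were before Euclid's algorithm. This preserves (i), (\ref{invariant}), and the number $ev(\pi)$.
\end{enumerate}

A step of the first kind increases $ev(\pi)$ by $v(\pi)<N$. So the divisors in all such steps have total value less than $2qN$. A step of the second kind at least halves $v(\pi)$, so the divisors in all those steps have total value less than $4N$. The total is less than $L/2$, and the descent uses fewer than $L$ levels. These bounds hold at every stage, so the level always exceeds $3N$, as the divisions and the parity lemma require.

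The procedure ends with $ev(\pi)\geq N$, and (\ref{invariant}) gives (ii). The final subring is generated by $Y$ and the quotients. Applying (\ref{commute}) to these quotients in order gives (iii). $\blacksquare$

\subsubsection{Recovering a finite $2$-group}

\begin{theorem}[Correctness theorem]
If $\Sigma_{w}$ has a solution detecting $w$ in the top ring $R_{n}$ of a tower, then $w\in S$.
\end{theorem}

\noindent Proof: The residue field is commutative, so $t$ and the $x_{i}-1$ are non-units. Conjugation by $x_{i}$ therefore changes any nonzero element only by an element of greater value. Hence $0<v(t)<v(\delta)$. Put $N=2v(\delta)$ and $L=(4q+8)N$. Since $\delta^{C}\neq0$, we have $n>Cv(\delta)=5L$.

For each $i\in I$, let $Y_{i}=\{t_{u}:iu\in W\}$. It contains $t$, and both $Y_{i}$ and $x_{i}Y_{i}x_{i}^{-1}$ lie in the commuting set $Y=\{t_{u}:u\in W\}$. Apply the expansion lemma separately to each $Y_{i}\subseteq R_{n}$, obtaining $K_{i}$ and $\pi_{i}$ in $R_{n-L}$. Let $K_{i}'$ and $\pi_{i}'$ be their conjugates by $x_{i}$.

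If $z$ commutes with $Y$, then both $z$ and $x_{i}^{-1}zx_{i}$ commute with $Y_{i}$. By (iii), $z$ commutes with $K_{i},\pi_{i},K_{i}',\pi_{i}'$ after a further descent of $L$ levels. Taking $z\in Y$ shows that all these fields and elements commute with $Y$ in $R_{n-2L}$. Taking $z$ among them then shows that they commute with each other in $R_{n-3L}$.

Apply the expansion lemma once more, at level $n-3L>2L$, to $Y$ together with the $\pi_{i}$, the $\pi_{i}'$, and one generator of each of the fields $K_{i}$ and $K_{i}'$. These are at most $q$ elements. In $R_{N}$ they all lie in one commutative ring
\[
O=K[\pi]\cong K[X]/(X^{M}),\qquad\text{where }t=c\pi^{a}\text{ and }a\text{ is odd}.
\]
Let $G$ be the group of $K$-automorphisms of $O$ that take $\pi$ into $\pi+\pi^{2}O$. It acts simply transitively on that set, so it is a finite $2$-group.

We claim that conjugation by $x_{i}$ agrees on $K_{i}[\pi_{i}]$ with some $\gamma_{i}\in G$. Both $K_{i}$ and $K_{i}'$ lie in $K$, since their nonzero elements have odd order. Conjugation preserves residues, so it fixes $K_{i}$ pointwise. Next write $\pi_{i}=c'\pi^{b}\eta$ with $c'\in K$ and $\eta$ a principal unit of $O$. As $v(\pi_{i})$ divides $v(t)$, the number $b$ divides $a$ and is odd. The element $\pi_{i}'$ has the same leading term $c'\pi^{b}$. Taking $b$-th roots of principal units gives
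\[
\pi_{i}=c'\rho^{b},\qquad\pi_{i}'=c'(\rho')^{b},\qquad\text{with }\rho,\rho'\in\pi+\pi^{2}O.
\]
The element $\gamma_{i}\in G$ taking $\rho$ to $\rho'$ proves the claim.

Since $Y_{i}\subseteq K_{i}[\pi_{i}]$ in $R_{N}$, we have $\gamma_{i}(t_{u})=t_{iu}$ whenever $iu\in W$. By induction, $\gamma_{u}(t)=t_{u}$ for all $u\in W$, where $\gamma_{u}$ is the product of the $\gamma_{i}$ along $u$.

Let $u$ be a relator, and write $\gamma_{u}(\pi)=\pi\eta$ with $\eta$ a principal unit. Then $t=\gamma_{u}(t)=t\eta^{a}$. Since $a$ is odd, $1+\eta+\cdots+\eta^{a-1}$ is a unit, so $t(\eta-1)=0$. Thus $\gamma_{u}$ acts trivially on $O/\mathfrak{a}$, where
\[
\mathfrak{a}=\{r\in O:v(r)\geq N-v(t)\}.
\]
This ideal is a power of $\pi O$, so it is $G$-invariant. Hence $i\mapsto\gamma_{i}$ defines an action of $\Gamma$ on $O/\mathfrak{a}$ through a finite $2$-group. Finally $\gamma_{w}(t)-t=\delta$ is not in $\mathfrak{a}$, because $v(\delta)+v(t)<N$. So $w$ survives. $\blacksquare$

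\subsection{Satisfaction theorem for the ring equations}

We use the theorem of Leedham-Green and Weiss (see Camina 1997) that every finite $2$-group embeds in the \textit{Nottingham group}, the group of automorphisms $f(t)\mapsto f(t+\alpha_{2}t^{2}+\alpha_{3}t^{3}+\cdots)$ of $\F_{2}[[t]]$.

\begin{theorem}[Satisfaction theorem]
If $w\in S$, then $\Sigma_{w}$ has a solution detecting $w$ in a finite chain ring of characteristic $2$, in which every unknown has cube $1$.
\end{theorem}

\noindent Proof: There is a homomorphism $u\mapsto\gamma_{u}$ from $\Gamma$ to the Nottingham group with $\gamma_{w}(t)\neq t$. Choose $n$ so that $(\gamma_{w}(t)-t)^{C}$ is not divisible by $t^{n}$. For a finite field $F\supseteq\F_{4}$, let $R$ be the ring of skew polynomials $\sum c_{j}t^{j}$ over $F$, with $tc=c^{2}t$, taken modulo $t^{n}$. This is a finite chain ring. Let $\omega\in\F_{4}$ be a primitive cube root of unity, so that $t\omega=\omega^{2}t$.

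Write $\gamma_{i}(t)=t+\sum_{l\geq2}\alpha_{l}t^{l}$. An element $x=\sum c_{j}t^{j}$ with $c_{0}=1$ satisfies $xt=\gamma_{i}(t)x$ provided that
\[
c_{j}+c_{j}^{2}=\sum_{l=2}^{j+1}\alpha_{l}\,c_{j+1-l}^{2^{l}}\qquad(1\leq j<n).
\]
Choose $F$ large enough to solve these equations successively, for every $i$. Call the solutions $x_{i}$, and put $y_{i}=x_{i}^{-1}$. Conjugation by $x_{i}$ acts on the commutative subring $\F_{2}[t]$ as $\gamma_{i}$. So $t_{u}=\gamma_{u}(t)$, the equations hold, and $\delta^{C}\neq0$.

It remains to express $t,x_{i},y_{i}$ in the prescribed form. Call $y\in R$ \textit{odd} if it involves only odd powers of $t$. Then $y$ is nilpotent and $y\omega=\omega^{2}y$. Iteration solves $z=y(1+z^{2})$ by a sum $z$ of odd powers of $y$, so $z\omega=\omega^{2}z$. The element
\[
\omega'=(1+z)\omega(1+z)^{-1}=\omega+z(1+z)^{-1}=\omega+y+yz
\]
has cube $1$. Since $yz$ commutes with $\omega$, we get $[\omega,\omega']=(\omega+\omega^{2})y=y$. Now $t$ is odd, and each of the non-units $x_{i}-1$ and $y_{i}-1$ has the form $y+y't$ with $y$ and $y'$ odd. $\blacksquare$

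\subsection{A finite lattice of commuting partitions}

Let $R$ be the ring just constructed, and let $R'=\F_{3}[z]/(z^{n})$. The left ideals of each ring form a chain of length $n$. We glue the submodule lattices of $R^{4}$ and $(R')^{4}$ along this chain.

For a module $X$, let $\widetilde{X}$ be the direct sum of countably many copies of $X$. The subgroups $\widetilde{Rt^{i}}$ of $\widetilde{R}$ form a chain in which every step has countably infinite index, and so do the subgroups $\widetilde{R'z^{i}}$ of $\widetilde{R'}$. Hence there is a bijection $\beta:\widetilde{R}\rightarrow\widetilde{R'}$ that, for every $i$, takes the cosets of $\widetilde{Rt^{i}}$ to the cosets of $\widetilde{R'z^{i}}$. Put
\[
U=\widetilde{R}^{\,4}\times\widetilde{R'}^{\,3},\qquad\rho(x,y)=(\beta(x_{1}),y)\in\widetilde{R'}^{\,4}.
\]
For submodules $X\leq R^{4}$ and $Y\leq(R')^{4}$, define partitions on $U$ by:
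\begin{align*}
(x,y)\,E_{X}\,(x',y')&\quad\text{iff}\quad x-x'\in\widetilde{X}\text{ and }y=y';\\
u\,E'_{Y}\,u'&\quad\text{iff}\quad\rho(u)-\rho(u')\in\widetilde{Y}.
\end{align*}

\begin{proposition}\label{glue}
The partitions $E_{X}$ and $E'_{Y}$ together form a finite linear lattice.
\end{proposition}

\noindent Proof: Each of the maps $X\mapsto E_{X}$ and $Y\mapsto E'_{Y}$ is injective, preserves intersections, and takes sums to relational products. For the second map this uses that $\rho$ is onto. Put $H=0\times R^{3}$. By the choice of $\beta$,
\[
E_{Rt^{i}e_{1}+H}=E'_{R'z^{i}e_{1}}\qquad(0\leq i\leq n).
\]
These equations list all the $X\geq H$ and all the $Y\leq R'e_{1}$. So for any $X$ and $Y$ there are $Y_{0}$ and $X_{0}$ with $E_{X+H}=E'_{Y_{0}}$ and $E'_{Y\cap R'e_{1}}=E_{X_{0}}$. Since $E_{H}\subseteq E'_{Y}$ and $E_{X}\subseteq E'_{R'e_{1}}$,
\[
E_{X}\circ E'_{Y}=E_{X+H}\circ E'_{Y}=E'_{Y_{0}+Y},\qquad E_{X}\cap E'_{Y}=E_{X\cap X_{0}}.
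\]
The product is symmetric, so its factors commute, and the family is closed under joins and meets. $\blacksquare$

\subsection{Transforming the ring equations into a lattice identity}

Take $\nu=22+4|I|$ lattice variables: ten for each of two frames, and one for each unknown of $\Sigma_{w}$. The following steps are carried out by lattice terms computable from $w$. The assertions made along the way hold for every assignment in every finite modular lattice.

\begin{enumerate}
\item By (F5), form two frames $\Phi$ and $\Phi'$.

\item Replace them by $\Phi[o,\ker(2\cdot1)]$ and $\Phi'[o',\ker(3\cdot1)]$, which have characteristics $2$ and $3$.

\item With the current axes written $[o,a]$ and $[o',a']$, pass to the sections on
\[
[\,o\vee(a\wedge o'),\ o\vee(a\wedge a')\,]\quad\text{and}\quad[\,o'\vee(a'\wedge o),\ o'\vee(a'\wedge a)\,].
\]
Both intervals are transposes of $[(a\wedge o')\vee(a'\wedge o),\,a\wedge a']$. By Proposition \ref{two}, $\Phi$ is now distributive.

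\item Apply Lemma \ref{three} to $\Phi$ and each remaining variable in turn. By the shift and restriction lemmas, the ring elements already obtained restrict to each new section. At the end, every unknown has a value in $R(\Phi)$.

\item Write $\Sigma_{w}$ as $p_{1}=\cdots=p_{k}=0$ and evaluate the $p_{j}$ in $R(\Phi)$ by (F3). Restrict all the unknowns to $\Phi[o,\bigwedge_{j}\ker p_{j}]$. By the restriction lemma, they now solve $\Sigma_{w}$.
\end{enumerate}

\noindent Let $\varepsilon_{w}$ be the lattice identity stating that $\delta^{C}=0$ in the ring of the final frame.

\begin{theorem}[Reduction theorem]
The following are equivalent:
\begin{enumerate}
\item[(a)] $w\in S$;
\item[(b)] $\varepsilon_{w}$ fails in a finite linear lattice;
\item[(c)] $\varepsilon_{w}$ fails in a finite modular lattice.
\end{enumerate}
\end{theorem}

\noindent Proof: Assume (a). Take the solution given by the satisfaction theorem and the lattice of Proposition \ref{glue}. Assign to the frame variables the images under $E$ and $E'$ of the two standard frames. To the variable for an unknown with value $r$, assign $E_{R(e_{1}-re_{2})}$.

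Steps 1 and 2 change nothing. In step 3 we have $o=E_{0}$, $a=E_{Re_{1}}$, $o'=E_{H}$, and $a'=E_{R^{4}}$, so both axes are unchanged. Step 4 changes nothing since each unknown has cube $1$, and step 5 changes nothing since $\Sigma_{w}$ already holds. As $\delta^{C}\neq0$, the identity fails. This proves (b).

Linear lattices are modular, so (b) implies (c).

Assume (c). The final frame is distributive of characteristic $2$, and its ring contains a solution of $\Sigma_{w}$ with $\delta^{C}\neq0$. Proposition \ref{tower} carries this to a solution detecting $w$ in a tower. The correctness theorem gives (a). $\blacksquare$

\medskip
\noindent Proof of Theorem \ref{main}: By the reduction theorem, $\varepsilon_{w}$ is valid in $\mathcal{K}$ iff $w\notin S$. By Lemma \ref{group}, the complement of $S$ is not recursively enumerable. $\blacksquare$

\begin{corollary}
No effective proof system is correct and complete for the identities of finite linear lattices, or for those of finite Arguesian lattices. $\blacksquare$
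\end{corollary}

\begin{corollary}[Failure of the finite model property]
Some identity holds in every finite modular lattice and yet fails in a lattice of commuting partitions.
\end{corollary}

\noindent Proof: The identities of all linear lattices are recursively enumerable (Haiman 1985). So the words $w$ for which $\varepsilon_{w}$ is such an identity form a recursively enumerable subset of the complement of $S$. That subset must be proper. $\blacksquare$

\begin{corollary}
The universal theory of finite chain rings is undecidable.
\end{corollary}

\noindent Proof: By Example \ref{chain} and the correctness and satisfaction theorems, the equations $1+1=0$ and $\Sigma_{w}$ imply $\delta^{C}=0$ in all finite chain rings iff $w\notin S$. $\blacksquare$

\section{Concluding remarks}

The most familiar linear lattices give no hint of undecidability. The identities of the subgroup lattices of abelian groups, for instance, are decidable (Herrmann and Huhn 1975; Hutchinson and Cz\'{e}dli 1978). An identity has no hypotheses, so any relations needed to encode a computation must be produced by the terms themselves.

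Freese (1980) showed how this can be done when he proved that the word problem for free modular lattices is unsolvable. The plan of obtaining frames by terms, finding ring elements that survive every reduction, and then imposing relations by reduction is his, as is the use of two characteristics for that purpose. Herrmann (2024), the closest earlier work, carried the plan over to finite modular lattices. Both obtain their ring elements by transfer between glued coordinate systems.

Here no ring element is transferred. The second frame serves only to make the axis of the first one distributive, so it suffices to glue along a chain, and such a gluing stays linear. Proposition \ref{glue} extends the gluing of two projective geometries along a two-element interval used by J\'{o}nsson (1954). The price is that the available finite rings are very restricted. The group is therefore recovered from automorphisms of a ring of series, instead of being embedded in the group of units. Failure of the finite model property was known for modular lattices (Freese 1979) and for Arguesian lattices (Herrmann 1984). Theorem \ref{main} shows that no effective list of further axioms can repair it, even after the laws of commuting partitions have been added.

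Two limits should be stated. The results concern commuting partitions, and do not settle Ellerman's questions for arbitrary partitions with implication and nand. Also, our countermodels consist of finitely many partitions on a countably infinite set, which the bijection $\beta$ between the two characteristics requires. The argument leaves open whether the identities of commuting partitions on \textit{finite sets} are decidable.

\end{document}
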